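\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\intr}{\operatorname{int}}

\begin{document}

\title{Tame and Wild Ends of Tight Contact 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if an open $3$-manifold has a tame end of positive genus, then every tight contact structure on it is isotopic to continuum many tight contact structures, no two of which are contactomorphic. The manifold may be reducible and its other ends may be wild. We then show that tameness cannot be dropped, even for irreducible contractible manifolds. One such manifold supports no tight contact structure, with either orientation. Another, which is not $\R^3$, supports exactly one positive tight contact structure up to contactomorphism.
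\end{abstract}

\maketitle

\section{Introduction}

A closed atoroidal $3$-manifold supports only finitely many tight contact structures \cite{CGH}, and it may support none \cite{EH1}. Open manifolds behave differently. Eliashberg proved that $\R^3$ has a single tight contact structure \cite{El4}, whereas $S^1\times\R^2$ has uncountably many up to contactomorphism \cite{El2}. Tripp \cite{Tr} extended the second result to the interior of any compact irreducible $3$-manifold with a boundary component of positive genus. His structures are all {\em isotopic}, meaning that they are joined by paths of contact structures. He proved an overtwisted analogue as well, and the published version of his paper also allows spherical ends. These results suggest the following statement.

\begin{quote}
$(*)$ Every irreducible, orientable, open $3$-manifold other than $\R^3$ supports uncountably many tight contact structures.
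\end{quote}

In this paper, we first strengthen Tripp's theorems and then disprove $(*)$. An end is {\em tame} if it has a closed neighborhood $\Sigma\times[0,\infty)$, called a {\em collar}, where $\Sigma$ is a closed connected surface. The genus of the end is the genus of $\Sigma$. One tame end of positive genus turns out to be enough, and one can start from any tight structure.

\begin{thm}\label{thm:tame}
Let $V$ be an open $3$-manifold with a tame end of positive genus, and let $\xi$ be a contact structure on $V$ which is tight on a collar of that end. Then there are $2^{\aleph_0}$ pairwise non-contactomorphic contact structures on $V$, each of which agrees with $\xi$ outside the collar, is tight near the end, embeds in $(V,\xi)$, and is isotopic to $\xi$. If $\xi$ is tight, then so are these structures and the isotopies.
\end{thm}

\begin{cor}\label{cor:compact}
Let $V$ be the interior of a compact $3$-manifold $M$ with a boundary component of positive genus.
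\begin{enumerate}
\item If every closed prime summand of $M$ supports a tight contact structure, then $V$ supports $2^{\aleph_0}$ tight contact structures which are isotopic and pairwise non-contactomorphic. Otherwise it supports none.
\item In either case, $V$ supports $2^{\aleph_0}$ overtwisted contact structures which are tight outside a compact set, isotopic, and pairwise non-contactomorphic.
\end{enumerate}
\end{cor}

Tripp distinguishes his structures by a slope at infinity, which he varies inside a bypass layer obtained from sutured manifold theory. An arbitrary $\xi$ need not offer such a layer. We work instead inside an invariant neighborhood of one convex surface, and fold it infinitely often. The folding pattern is recorded by a tree, which can be read from a covering space of the end (Section~\ref{sec:tree}). Folding is Honda's device for increasing the number of dividing curves \cite{Ho1}. It also underlies the toric ends of infinite division number, which are left unclassified in \cite{Tr}.

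For wild ends, both the existence and the abundance of tight structures can fail.

\begin{thm}\label{thm:none}
There is an irreducible, contractible, open $3$-manifold which supports no tight contact structure, positive or negative, although each of its compact subsets embeds in $\R^3$.
\end{thm}

\begin{thm}\label{thm:one}
There is an oriented, irreducible, contractible, open $3$-manifold, not homeomorphic to $\R^3$, which supports exactly one positive tight contact structure up to contactomorphism.
\end{thm}

Thus $(*)$ remains false even for manifolds which are known to support a tight structure. We know of no earlier examples of either kind. Both manifolds are increasing unions of solid tori, like the Whitehead manifold and its relatives in \cite{KM}. The main step is Proposition~\ref{prop:main}. It says that in {\em any} tight solid torus, a lower bound for the Thurston--Bennequin number of the Whitehead double forces a lower bound for the twisting of the core. For standard neighborhoods of Legendrian knots this follows from \cite{ENV}; the difficulty lies in the virtually overtwisted solid tori. We normalize a Seifert surface using a product disk, an idea taken from Etnyre and Honda's treatment of the figure eight knot \cite{EH2}. Theorem~\ref{thm:one} also uses the thickening method of \cite{EH3,ELT} and the classification of Legendrian patterns in \cite{EV}.

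\section{Background and Conventions}

Manifolds are connected and oriented, and contact structures are positive and coorientable unless we say otherwise. Contactomorphisms need not preserve coorientations. We use convex surface theory as in \cite{Gi1,Ho1}: flexibility, Legendrian realization of nonisolating curves and graphs, bypasses, and edge rounding. By Giroux's criterion, a closed convex surface of positive genus in a tight manifold has no contractible dividing curve, and its invariant neighborhood is universally tight.

Let $S$ be a solid torus with meridian $\mu$ and a chosen longitude $\lambda$. The class $p\lambda+q\mu$ has {\em slope} $q/p$. A curve in this class on a torus parallel to $\partial S$ is a {\em $(p,q)$-cable}, and the torus gives it the {\em cabling framing}. If $S$ is tight with convex boundary, the slope of $S$ is that of its dividing curves, and $t(S)$ denotes the largest twisting, relative to $\lambda$, of a Legendrian core in $\intr S$. We call $S$ {\em standard} if it has two dividing curves and integer slope. Our model is
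\[
U=\{y^2+z^2\le 1\}\subset \bigl(J^1(S^1),\ \ker(dz-y\,d\theta)\bigr),
\]
which has slope $0$.

\begin{thm}[\cite{Ho1}]\label{thm:solid}
If a tight solid torus $S$ has slope $r$, then the slopes of the convex tori in $S$ parallel to $\partial S$ are exactly the rationals $\le r$, and $t(S)=\lfloor r\rfloor$. A standard solid torus is contactomorphic to $U$ after an isotopy of its boundary within an invariant neighborhood.
\end{thm}

An $S^1$-invariant contact structure on $S^1\times R$, where $R$ is a surface, has the form $\ker(u\,d\theta+\beta)$. Its {\em divide} is the $1$-manifold $\{u=0\}\subset R$, over which the fibers are Legendrian. If a closed curve $c\subset R$ meets the divide, and does so transversely, then $S^1\times c$ is convex with dividing curves parallel to the fibers.

\begin{thm}[\cite{Gi2}, {\cite[Lemma 5.7]{Ho1}}, {\cite[\S4.3]{Ho2}}]\label{thm:inv}
Let $R$ be a disk or an annulus. Let $\xi$ be a tight structure on $S^1\times R$ which is invariant near the boundary, with divide crossing each component of $\partial R$ transversely. If $R$ is an annulus, assume that all convex tori parallel to the boundary have the same slope. Then $\xi$ is isotopic rel boundary to an invariant structure. The divide of that structure has no closed components, and it is determined by $\xi$ up to isotopy rel boundary.
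\end{thm}

Let $F\subset\intr S$ be the punctured torus obtained by plumbing two annuli. The first has framing $\lambda$, and its core $a$ is a core of $S$. The second is a Hopf band contained in a ball, with core $b$. The knot $P=\partial F$ is the {\em Whitehead double} in $(S,\lambda)$. It is {\em positive} if $b$ has framing $-1$, and {\em negative} if $b$ has framing $+1$. We measure $\tb$ of its Legendrian representatives using $F$. In a tight manifold $\tb\le1$, by the Bennequin--Eliashberg inequality \cite{El3}.

\begin{thm}[\cite{ENV,EV}]\label{thm:patterns}
\ \begin{enumerate}
\item In a standard solid torus of slope $t\le0$, a Legendrian Whitehead double of either sign has $\tb\le 2t+1$.
\item In $U$, the oriented $(p,1)$-cable has exactly one Legendrian representative with twisting $-1$ relative to the cabling framing.
\item In $U$, the oriented positive Whitehead double has exactly two Legendrian representatives with $\tb=1$.
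\end{enumerate}
\end{thm}

For (1), embed the solid torus in $S^3$ as a neighborhood of the unknot with $\tb=-1$. Then $P$ becomes a twist knot with $-1-t$ full twists, and the bound is read from the maximal Thurston--Bennequin numbers listed in \cite[\S2]{ENV}. Parts (2) and (3) are cases of the classification of positive braid patterns and Whitehead patterns in \cite[\S4]{EV}.

\section{An invariant of open solid tori}\label{sec:tree}

A {\em presentation} of a tight contact manifold $Y$ is a diffeomorphism $Y\cong S^1\times\R^2$ under which the contact structure is invariant, with divide a nonempty union of lines. Its {\em tree} has a vertex for each component of the complement of the divide and an edge for each line. It is countable. A {\em branch} of a tree is either of the two components left when an edge is deleted. The edges should be thought of as Legendrian cores, in the spirit of \cite{Gh}.

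\begin{lemma}\label{lem:tree}
Any two presentations of $Y$ have isomorphic trees.
\end{lemma}

\begin{proof}
Choose an exhaustion $S_1\subset S_1'\subset S_2\subset S_2'\subset\cdots$ of $Y$. Here $S_i$ lies over a disk in the first presentation, $S_i'$ lies over a disk in the second, and the boundaries of the disks cross the divides transversely. Consecutive tori cobound copies of $T^2\times I$. All the $S_i$ have the same slope. By Theorem~\ref{thm:solid}, so does every parallel convex torus between two of them, including $\partial S_i'$.

After reversing one circle action if necessary, the two actions therefore have homologous orbits on these tori. On each layer, extend the actions given near its two boundary components to a product action. Theorem~\ref{thm:inv} lets us choose the extension to preserve the contact structure. Together with the first action on $S_1$, this gives a third presentation.

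Compare the first and third actions on $S_1$ and on each layer $S_{i+1}\setminus\intr S_i$. They agree near the boundary, so they are conjugate by a diffeomorphism which is the identity there. Every diffeomorphism of $S^1\times D^2$ or $T^2\times I$ rel boundary is isotopic rel boundary to an equivariant one. By Theorem~\ref{thm:inv}, the two divides are diffeomorphic rel boundary on each piece. Hence the two pairs $(\R^2,\text{divide})$ are diffeomorphic. The same argument with the $S_i'$ compares the second presentation with the third.
\end{proof}

We write $T(Y)$ for this tree. The next lemma finds a branch of $T(Y)$ without any knowledge of the rest of $Y$.

\begin{lemma}\label{lem:branch}
Let $Y$ be $S^1\times\R^2$ with a tight contact structure. Suppose that the structure is invariant near $S^1\times W$, where $W\subset\R^2$ is a closed half-plane bounded by a proper line, and that $\partial W$ is a component of the divide. Then $Y$ has a presentation. Moreover, for each line of the divide in $\intr W$, the tree of the half-plane it cuts off from $W$ is a branch of $T(Y)$.
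\end{lemma}

\begin{proof}
Push $\partial W$ slightly inward to get a half-plane $W'\subset\intr W$ which contains all the other components of the divide in $W$. Exhaust $\R^2$ by disks $D_i$ which meet both $W$ and $W'$ in half-disks. We can take $\partial D_i$ to be transverse to the divide in $W$, and tangent to $\ker\beta$ at the two points where it crosses $\partial W$.

The annulus $S^1\times(\partial D_i\setminus\intr W)$ is then tangent to the contact structure along its boundary, which is Legendrian with twisting $0$. Make the annulus convex relative to a neighborhood of its boundary. Its dividing curves are closed and essential, so flexibility gives it an $S^1$-invariant characteristic foliation. After a diffeomorphism fixing $S^1\times W$, the contact structure is thus invariant near $S^1\times(W\cup\bigcup\partial D_i)$.

The curves $\partial D_i$ cut $\R^2\setminus\intr W'$ into disks, and the boundary of each crosses the divide along $\partial W$. Apply Theorem~\ref{thm:inv} over each of these disks, after rounding its corners. The result is an invariant structure which is unchanged over $W'$. Its divide has no closed components, by Theorem~\ref{thm:inv} applied to the $D_i$.
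\end{proof}

\section{Cables and Whitehead Doubles in Tight Solid Tori}

Throughout this section, solid tori are tight and have convex boundary.

\subsection{Bounding the twisting of the core}

The first lemma is well known; see \cite{EH3}.

\begin{lemma}\label{lem:cable}
Let $t=t(S)$ and $p\geq2$. If $t+1\le q/p$, then every Legendrian $(p,q)$-cable in $S$ has twisting at most $pt-q$ relative to the cabling framing.
\end{lemma}

\begin{proof}
Note that $pt-q<0$, so after stabilizing we may assume that the twisting is $-n\le0$. The knot then lies on a convex torus parallel to $\partial S$ and meets its dividing set in $2n$ points. This torus has slope $u/v<t+1$, with $v\ge1$. Hence
\[
n\ge qv-pu=v\bigl(q-p(t+1)\bigr)+p\bigl(v(t+1)-u\bigr)\ge q-pt. \qedhere
\]
\end{proof}

\begin{prop}\label{prop:main}
There is an integer $C\ge1$ with the following property. If a Whitehead double of either sign in $(S,\lambda)$ has a Legendrian representative with $\tb\ge-N$, where $N\ge1$, then $t(S)\ge-CN$.
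\end{prop}

We first record three topological facts about $F$. Let $\alpha\subset F$ be a cocore of the Hopf band, disjoint from $a$. Let $\alpha'$ be its image under the monodromy of the Hopf band, with the endpoints slid slightly along $\partial F$ so that $\alpha\cap\alpha'=\emptyset$.

\begin{enumerate}
\item[(F1)] Let $H=F\times[-1,1]$. The product disk of the Hopf band gives a disk $D\subset S\setminus\intr H$. Its boundary consists of $\alpha\times\{1\}$, $\alpha'\times\{-1\}$, and two arcs in $\partial F\times[-1,1]$ which lie over disjoint segments of $\partial F$.

\item[(F2)] The arcs $\alpha,\alpha'$ cut $F$ into an octagon, with four {\em cut sides} alternating with four {\em boundary sides}. The two {\em diagonals}, which join opposite boundary sides, are parallel in $F$ to the curves $b$ and $2a\pm b$. The curve $2a\pm b$ is a $(2,\pm1)$-cable in $S$. Indeed, it runs over the Hopf band once, and pulling this overpass straight leaves a closed $2$-braid with one crossing.

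\item[(F3)] Let $G\subset F$ consist of two parallel copies of $b$, joined by an arc in the pair of pants which they cobound with $\partial F$. This arc runs along the first annulus, so some meridian disk of $S$ meets $G$ in a single point of the arc. One boundary component of a neighborhood of $G$ in $F$ is parallel to $\partial F$.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We write $O(N)$ for a quantity bounded in absolute value by a universal constant times $N$. Consider all triples isotopic in $\intr S$ to $(F,\alpha,\alpha')$ in which the surface is convex with Legendrian boundary, $-N\le\tb(\partial F)\le-1$, and the arcs are transverse to the dividing set $\Gamma$. Such triples exist, after stabilizing the given knot if necessary. Put $i=|\Gamma\cap\alpha|$ and $i'=|\Gamma\cap\alpha'|$, and fix a triple minimizing $i+i'$. Note that $\Gamma$ has at most $2N$ endpoints on $\partial F$.

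\smallskip
{\em Step 1: $i-i'=O(N)$.} Take $H$ to be an invariant neighborhood of $F$ with rounded edges. The dividing set of $\partial H$ consists of $\Gamma\times\{\pm1\}$ and at most $2N$ arcs crossing $\partial F\times[-1,1]$, each joining consecutive endpoints of $\Gamma$. By (F1), it meets $\partial D$ in $i+i'+O(N)$ points. We may assume that this number is greater than $2$. Legendrian realize $\partial D$ and make $D$ convex. The endpoints of the dividing arcs of $D$ alternate with these intersection points.

Consider the $i-1$ endpoints which lie between the first and last intersection points on $\alpha\times\{1\}$. If two of them were joined by a dividing arc, an innermost such arc would give a bypass for $F$ along a subarc of $\alpha$. Attaching it changes $\Gamma$ only near that subarc, and replaces its three intersection points by one. This lowers $i$ and preserves $i'$, contrary to minimality. So these $i-1$ endpoints are matched with endpoints elsewhere on $\partial D$, and $i\le i'+O(N)$. The same argument applies to $\alpha'$.

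\smallskip
{\em Step 2: some diagonal meets $\Gamma$ in $O(N)$ points.} By tightness, $\Gamma$ meets the octagon in arcs. By minimality, no arc joins a cut side to itself or to an adjacent boundary side. At most $2N$ arcs end on a boundary side. Each remaining arc either cuts off a single boundary side or joins opposite cut sides.

Let $x_1,\dots,x_4$ count the arcs of the first kind, in cyclic order. Let $s$ and $s'$ count the arcs joining the two copies of $\alpha$ and of $\alpha'$, respectively. Then $ss'=0$. Counting endpoints on the cut sides gives, up to $O(N)$,
\[
i=x_4+x_1+s=x_2+x_3+s,\qquad i'=x_1+x_2+s'=x_3+x_4+s'.
\]
With Step 1, this shows that $s$, $s'$, $x_1-x_3$ and $x_2-x_4$ are all $O(N)$.

Suppose that every $x_j$ is positive. The four arcs of the first kind nearest to the boundary sides then end at the extreme points of $\Gamma$ on the cut sides. They join up to form a closed dividing curve $c$ parallel to $\partial F$. Take a parallel copy of $c$ on the side away from $\partial F$, push a small finger of it across $c$, and Legendrian realize it. It bounds a convex punctured torus with $\tb=-1$, on which $i+i'$ is smaller by $4$. This is impossible.

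So some $x_j$ vanishes, say $x_1$, and then $x_3=O(N)$. The diagonal joining the first and third boundary sides can be drawn to meet $\Gamma$ at most $x_1+x_3+s+s'+2N=O(N)$ times.

\smallskip
{\em Step 3: the diagonal is parallel to $2a\pm b$.} Closing it up along $\partial F$ gives a $(2,\pm1)$-cable which meets $\Gamma$ in $O(N)$ points. We may assume that it does meet $\Gamma$, and Legendrian realize it. The framing from $F$ differs from the cabling framing by a constant, so its twisting is $O(N)$. By Lemma~\ref{lem:cable}, either $t(S)\ge-1$ or this twisting is at most $2t(S)+1$. The proposition follows in this case.

\smallskip
{\em Step 4: the diagonal is parallel to $b$.} The graph $G$ of (F3) can now be drawn in a neighborhood of the union of $\partial F$ and the diagonal, meeting $\Gamma$ in $O(N)$ points. Arrange that both of its loops meet $\Gamma$. Then $G$ is nonisolating, and we Legendrian realize it.

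Let $\nu$ be a standard neighborhood of this Legendrian graph. The dividing curves of $\partial\nu$ follow the contact planes along $G$, and these make one half twist relative to $F$ for each point of $\Gamma\cap G$. Hence the component of $F\cap\partial\nu$ parallel to $\partial F$ meets the dividing set of $\partial\nu$ in $O(N)$ points. Realizing it gives a Legendrian Whitehead double $L$ with $\tb(L)=O(N)$, inside a slightly larger standard neighborhood $\nu'$ of $G$.

Among the convex tori isotopic to $\partial S$ in $S\setminus\nu'$, choose $T$ so that the geometric intersection number $2k$ of its dividing set with the meridian is least. By (F3), an annulus outside $\nu'$ joins a meridian of $T$ to a meridian of the connecting arc of $G$. We make this annulus convex, with Legendrian boundary curves of twisting $-k$ and $-1$. If $k\ge2$, it contains a bypass for $T$, and attaching that bypass lowers $k$. Thus $k=1$.

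Therefore $T$ bounds a standard solid torus, of some slope $t'\le t(S)$, in which $L$ is still the Whitehead double. By Theorem~\ref{thm:patterns}(1), either $t'>0$ or $2t'+1\ge\tb(L)$. This completes the proof.
\end{proof}

\subsection{Thickening cables}

The following lemma adapts the annulus argument of \cite{EH3,ELT}.

\begin{lemma}\label{lem:thicken}
Let $\kappa\ge1$ and $p\ge2\kappa$ be integers. Let $(A,\lambda)$ have slope at most $0$. Let $B\subset\intr A$ be a tubular neighborhood of the $(p,1)$-cable, with slope at least $-\kappa$ relative to the cabling framing. Then there are standard solid tori $A'\subset A$ and $B'\subset\intr A'$ such that $B\subset B'$ and $(A',B')$ is isotopic to $(A,B)$. The slope of $A'$ is $0$, and the slope of $B'$ is $-1$ relative to the cabling framing.
\end{lemma}

\begin{proof}
Give $A$ the Seifert fibration with regular fiber $f=p\lambda+\mu$ and with the core as singular fiber. We regard $B$ as a neighborhood of a regular fiber. No Legendrian regular fiber has twisting $0$, because it would lie on a convex torus of slope $1/p>0$.

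Consider pairs $(B',M)$ of disjoint solid tori in $\intr A$, isotopic to a pair of fibered neighborhoods of a regular fiber and the singular fiber, where $B'\supset B$ and $M$ is standard. The slope of $B'$ lies in $[-\kappa,0)$, and that of $M$ is an integer $-j\le0$. Let $2n_1$ and $2n_2=2(1+pj)$ be the geometric intersection numbers of their dividing sets with $f$. Choose the pair to minimize $n_1+n_2$, and join the two tori by a convex vertical annulus bounded by Legendrian ruling curves.

If $n_1\ge2$, a dividing arc with both ends on $\partial B'$ would give a bypass lowering $n_1$. If $n_2\ge2$, an arc with both ends on $\partial M$ would give a bypass replacing $j$ by $j-1$. If $n_1=n_2=1$ and no arc crosses the annulus, then a core of the annulus can be Legendrian realized with twisting $0$. All three are impossible. Hence $n_1=n_2=n$, and every dividing arc crosses the annulus.

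Let $A'$ be a neighborhood of the union of $B'$, $M$ and the annulus, with rounded edges. Write $\mu_1$ for the meridian of $B'$, and $\lambda_2,\mu_2$ for the longitude and meridian of $M$. Half of the dividing set of $\partial B'$ has class $kf-n\mu_1$, where $k\ge n/\kappa$. Half of that of $\partial M$ has class $\lambda_2-j\mu_2=n\lambda_2-jf$. In the homology of the complement of $B'\cup M$ we have $\lambda=\lambda_2-\mu_1$.

Rounding the four edges adds $-f$ to the sum of these two classes, as in \cite{EH1,EH3}. (The sign is universal. It can be checked on a ruling curve in $U$, where $n=k=1$ and $j=0$, since $+f$ would produce a positive slope.) So half of the dividing set of $\partial A'$ has class
\[
n\lambda+mf=(n+pm)\lambda+m\mu,\qquad m=k-j-1.
\]
Since $k\ge(1+pj)/\kappa>2j$, we have $m\ge j\ge0$. But $A'$ has slope at most $0$, so $m=0$. Hence $j=0$ and $n=k=1$, as required.
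\end{proof}

\section{Proof of Theorem~\ref{thm:tame} and Corollary~\ref{cor:compact}}

\subsection{Construction of the contact structures}

Let $\Sigma$ be a convex cross-section of the collar. Its dividing curves are essential, so there is an essential nonisolating curve $\gamma\subset\Sigma$ disjoint from them. To find one, choose a component of the complement of the dividing set. Take a nonseparating curve in it if it has positive genus, and a curve parallel to one of its boundary components otherwise.

Realize $\gamma$ as a circle of singularities. After rescaling, $\Sigma$ has a universally tight invariant neighborhood $\Sigma\times[-1,1]$, with coordinate $z$ increasing toward the end, in which
\[
\xi=\ker(dz-y\,d\theta)
\]
over an annulus $S^1\times[-1,1]\subset\Sigma$ with coordinates $(\theta,y)$ and core $\gamma$. Let $V'$ be the open subset of $V$ obtained by removing $\Sigma\times\{1\}$ and everything beyond it. Let $V_-$ be the closed subset obtained by removing everything beyond $\Sigma\times\{0\}$.

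Fix a sequence $\ell=(\ell_1,\ell_2,\dots)$ of positive integers. Let $\sigma_1,\sigma_2,\dots$ be the sequence of signs made of $\ell_1$ plus signs, then $\ell_2$ minus signs, then $\ell_3$ plus signs, and so on. Put $h_i=1-2^{-i}$. In the rectangle $Q=[-1,1]\times[0,1)$ with coordinates $(y,z)$, let $K_\ell$ be the union of two walls and a sequence of teeth:
\[
K_\ell=\{|y|=\tfrac12,\ z\ge\tfrac12\}\ \cup\ \bigcup_{i\ge1}\{z=h_i,\ 0\le\sigma_iy\le\tfrac12\}.
\]
This set is closed in $Q$. Define $V_\ell=V'\setminus(S^1\times K_\ell)$, with the restriction of $\xi$.

The surface $Q\setminus K_\ell$ is simply connected and its boundary is a single line. So there is a diffeomorphism $Q\to Q\setminus K_\ell$ which is the identity near $\partial Q$. Its product with the identity of $S^1$ extends to a diffeomorphism $V'\to V_\ell$, which we use to give the end of $V_\ell$ a product structure. Precomposing with a diffeomorphism $V\to V'$, we get a diffeomorphism $V\to V_\ell$ which is the identity on $V_-$. Let $\xi_\ell$ be the pullback of $\xi$.

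By construction $\xi_\ell$ embeds in $\xi$, agrees with $\xi$ on $V_-$, and is universally tight on a collar of the end. Choose embeddings $r_s\colon V\to V$, for $s\in[0,1]$, which compress the collar, with $r_0=\mathrm{id}$ and $r_1(V)\subset V_-$. The paths $r_s^*\xi_\ell$ and $r_s^*\xi$ end at the same contact structure. So $\xi_\ell$ is isotopic to $\xi$, through tight structures if $\xi$ is tight.

The divide in $Q\setminus K_\ell$ contains the lines $e_i=\{y=0,\ h_i<z<h_{i+1}\}$. The lines $e_{i-1}$ and $e_i$ are separated by a tooth on the side $\sigma_i$, and they border a common region on the other side. For $i=\ell_1+\dots+\ell_j$, let $W_j$ be the closed half-plane in $Q\setminus K_\ell$ which is bounded by $e_i$ and contains $e_{i+1},e_{i+2},\dots$. Its tree $T_{\ell,j}$ is a ray with leaves attached. After the first vertex, the vertices of the ray have valences
\[
\ell_{j+2}+1,\quad \ell_{j+3}+1,\quad\dots.
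\]
Thus a given tree is isomorphic to $T_{\ell,j}$ for only countably many pairs $(\ell,j)$. Also, $W_j\subset\{z\ge h_i\}$, so every collar of the end of $V_\ell$ contains $S^1\times W_j$ for large $j$.

\subsection{Proof of Theorem~\ref{thm:tame}}

Fix a sequence $\ell'$. We show that $V_\ell$ is contactomorphic to $V_{\ell'}$ for only countably many $\ell$. Since there are $2^{\aleph_0}$ sequences, this proves the theorem.

The manifold $V_{\ell'}$ has countably many tame ends. For each one which has a universally tight collar, fix such a collar $E$. Consider the covers $Y$ of the manifolds $\intr E$ which correspond to cyclic subgroups and which have a presentation. There are countably many. By Lemma~\ref{lem:tree}, the branches of their trees $T(Y)$ form a countable set $\mathcal B$ of isomorphism classes.

Let $\phi\colon V_\ell\to V_{\ell'}$ be a contactomorphism. It takes a small product collar $E_0$ of our end into the interior of one of the collars $E$. The surface $\phi(\partial E_0)$ is incompressible in $E$ and hence parallel to $\partial E$. So the product structure of $\phi(E_0)$ extends to an identification $\intr E\cong\Sigma\times\R$.

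Let $Y$ be the cover of $\intr E$ corresponding to $\gamma$. It is tight. The corresponding cover of $\Sigma$ is an open annulus containing a lift of $S^1\times[-1,1]$, and this identifies $Y$ with $S^1\times\R^2$. For large $j$, the set $\phi(S^1\times W_j)$ lifts to a subset of $Y$ satisfying the hypotheses of Lemma~\ref{lem:branch}. Therefore $T_{\ell,j+1}\in\mathcal B$, which leaves only countably many possibilities for $\ell$. \qed

\subsection{Proof of Corollary~\ref{cor:compact}}

A connected sum supports a tight structure if and only if its summands do \cite{Co}. A compact irreducible summand with nonempty boundary is either a ball or has a tight structure on its interior by \cite{Tr}. So (1) follows from Theorem~\ref{thm:tame}.

For (2), view each boundary component of genus $g$ as the double of a planar surface with $g+1$ boundary circles. Give its collar the invariant contact structure divided by these circles. This structure is tight and has Euler class zero, so it extends over $V$ as a plane field. By \cite{El1}, it extends as an overtwisted contact structure. Apply Theorem~\ref{thm:tame} to a collar which misses an overtwisted disk. \qed

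\section{Proof of Theorem~\ref{thm:none} and Theorem~\ref{thm:one}}

Each of the two manifolds is an increasing union of solid tori in which every solid torus is null-homotopic in a later one. Such a union is irreducible and contractible, and its compact subsets embed in $\R^3$. Let $C$ be the constant of Proposition~\ref{prop:main}.

\subsection{Proof of Theorem~\ref{thm:none}}

Define functions $g_n$ and integers $c_n$ recursively by $g_1(m)=m$, $c_1=0$, and
\[
c_{n+1}=(-1)^n\bigl(Cg_n(n)+2\bigr),\qquad g_{n+1}(m)=Cg_n(m)+|c_{n+1}|.
\]
Each $g_n$ is increasing. Take framed solid tori $(S_n,\lambda_n)$. Embed $S_n$ in $S_{n+1}$ as a neighborhood of the positive Whitehead double, so that $\lambda_n$ is the Seifert longitude plus $c_n$ meridians. Let $V=\bigcup S_n$.

Suppose that $V$ has a positive tight contact structure, and perturb each $\partial S_n$ to be convex. Let $\tau_n=t(S_n)+c_n$ be the largest value of $\tb$ among Legendrian cores of $S_n$. These cores have genus at most one in $S_{n+1}$, so $\tau_n\le1$. Choose $m\ge1$ with $\tau_1\ge-m$. By Proposition~\ref{prop:main} and induction,
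\[
\tau_{n+1}\ \ge\ c_{n+1}-Cg_n(m)\ \ge\ -g_{n+1}(m)
\]
for all $n$. For even $n\ge m$, the first inequality gives $\tau_{n+1}\ge2$, a contradiction.

Reversing the orientation of $V$ makes the Whitehead doubles negative and changes the sign of every $c_n$. The same argument, now with $n$ odd, rules out negative tight structures. \qed

\subsection{Construction of the manifold in Theorem~\ref{thm:one}}

Fix $p\ge2C+2$. Let $K_c\subset U$ be a Legendrian $(p,1)$-cable with twisting $-1$. Let $K_w\subset U$ be the usual Legendrian Whitehead double. Its front consists of two horizontal strands and a clasp, formed by a left cusp and a right cusp which overlap and make two crossings. It has $\tb=1$, and we draw it symmetrically under $\theta\mapsto-\theta$.

Call a contact embedding $U\to\intr U$ of {\em cable type} if it takes the core to a $(p,1)$-cable with twisting $-1$. Call it of {\em Whitehead type} if it takes the core to a positive Whitehead double with $\tb=1$. Standard neighborhoods of $K_c$ and $K_w$ give one embedding of each type. Use them alternately to form the union
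\[
V=\bigl(B_1\subset A_1\subset B_2\subset A_2\subset\cdots\bigr)
\]
of copies of $U$, with $B_n\subset A_n$ of cable type and $A_n\subset B_{n+1}$ of Whitehead type. The resulting contact structure on $V$ is tight, because every compact set lies in a copy of $U$.

Each solid torus inherits a longitude from $U$. For $A_n$ it is the Seifert longitude plus one meridian. For $B_n$ it is the cabling longitude minus one meridian.

The two patterns have wrapping numbers $p$ and $2$, and wrapping numbers multiply under composition \cite{Sc}. So $B_1$ does not lie in any ball in $V$, and $V$ is not $\R^3$.

\begin{lemma}\label{lem:transitive}
If $f,f'\colon U\to\intr U$ are contact embeddings of the same type, then $f'=\phi\circ f$ for some contactomorphism $\phi$ of $U$.
\end{lemma}

\begin{proof}
We first check that the two orientations of $K_w$ are not Legendrian isotopic (compare \cite{Ng}). Give the lower and upper strands Maslov potentials $0$ and $1$. Add the horizontal circles $z=2$ and $z=-2$ in $J^1(S^1)$, with potentials $2$ and $-1$. This link has a graded normal ruling: switch at both crossings, pair the two paths joining the cusps, and pair each remaining path with the nearer circle.

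An isotopy in $U$ from $K_w$ to its reverse would shift the potential of $K_w$ by an odd integer $d$. Away from the clasp, the four strands would then have potentials $2,\,1+d,\,d,\,-1$, from top to bottom. They cannot be paired so that the upper potential exceeds the lower by one in each pair. This contradicts the invariance of graded rulings \cite{CP}.

The two representatives in Theorem~\ref{thm:patterns}(3) are therefore the two orientations of $K_w$. Together with Theorem~\ref{thm:patterns}(2), this shows that the cores of $f$ and $f'$ are Legendrian isotopic as unoriented knots.

Now consider the contactomorphisms
\[
(\theta,y,z)\mapsto(\theta,-y,-z),\qquad(\theta,y,z)\mapsto(-\theta,-y,z)
\]
of $U$. Both preserve the unoriented Legendrian isotopy classes of $K_c$ and $K_w$. The first reverses the coorientation. The second preserves the coorientation and reverses the orientation of both knots. After composing $f$ with a contactomorphism of $U$, we may thus assume that $f$ and $f'$ agree pointwise on the core and induce the same coorientation.

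Let $m_s(\theta,y,z)=(\theta,sy,sz)$, which is a contact map. As $s\to0$, the maps $m_s^{-1}f'^{-1}fm_s$ converge smoothly to a map of the form
\[
(\theta,y,z)\mapsto(\theta,\ \rho y+\dot\rho z,\ \rho z),\qquad \rho=\rho(\theta)>0.
\]
This is joined to the identity through maps of the same form. Hence $fm_s$ and $f'm_s$ are isotopic through contact embeddings for small $s$, and so are $f$ and $f'$. Contact isotopy extension gives $\phi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:one}}

Let $\xi$ be any positive tight contact structure on $V$. Perturb all the $\partial A_n$ and $\partial B_n$ to be convex for $\xi$.

We claim that $A_n$ has slope at most $0$. Otherwise its slope relative to the Seifert longitude is $v/u>1$, with $u\geq1$. A Legendrian divide on $\partial A_n$ is then a $(u,v)$-cable of a knot bounding a punctured torus. It has $\tb=uv$ and bounds a surface with $-\chi=u+uv-v<uv$. This violates the Bennequin--Eliashberg inequality and proves the claim.

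Put $a_n=-t(A_n)\ge0$. The solid torus $A_{n-1}$ contains a Legendrian core with $\tb=1-a_{n-1}$, and this core is a Whitehead double in $B_n$. Proposition~\ref{prop:main} gives
\[
t(B_n)\ge-C(a_{n-1}+1).
\]
If $a_n\ge1$, Lemma~\ref{lem:cable} gives $t(B_n)\le-pa_n$. Since $p>2C$, in all cases $a_n<(a_{n-1}+1)/2$. Hence $a_n=0$ for large $n$, and then $t(B_n)\ge-C$ for large $n$.

For such $n$, the slope of $B_n$ relative to the cabling framing is at least $-(C+1)$. Lemma~\ref{lem:thicken}, with $\kappa=C+1$, gives standard solid tori with
\[
B_n\subset B_n'\subset A_n'\subset A_n\subset B_{n+1}.
\]
These exhaust $V$, and they all have slope $0$ in the inherited framings. Identify each with $U$ by Theorem~\ref{thm:solid}. Then $B_n'\subset A_n'$ is of cable type and $A_n'\subset B_{n+1}'$ is of Whitehead type.

Every tight structure on $V$ is therefore a union $U_1\subset U_2\subset\cdots$ of copies of $U$, in which the inclusions alternate between cable type and Whitehead type, starting with cable type. Given a second such union $\bigcup U_i'$, choose any contactomorphism $U_1\to U_1'$. By Lemma~\ref{lem:transitive}, each contactomorphism $U_i\to U_i'$ extends to a contactomorphism $U_{i+1}\to U_{i+1}'$. In the limit we obtain a contactomorphism between the two structures. \qed

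\medskip
We have not characterized the manifolds with only wild ends for which the conclusion of Theorem~\ref{thm:tame} holds. In particular, the following case remains.

\begin{question}
Does the Whitehead manifold support uncountably many tight contact structures up to contactomorphism?
\end{question}

\end{document}
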